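# A short proof of the Fabian–Rué–Spiegel bound for strong infinite $B_h$ sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fabian, Rué and Spiegel constructed dense infinite $B_h$ sets whose $h$-fold sums are far apart. We give a short proof of their theorem for all values of the parameters, with a better error term. It uses only primitive roots, Chebyshev's estimate for primes, and one first-moment calculation. As a by-product, we show that their exponent, and Cilleruelo's exponent for ordinary $B_h$ sets, can be improved when $h$ is large.

## 1. Introduction

Fix an integer $h\ge2$ and reals $0\le\alpha<1$ and $\gamma\ge1$. A set $S\subseteq\mathbb N$ is an *$(\alpha,\gamma)$-strong $B_h$ set* if

$$|(x_1+\dots+x_h)-(y_1+\dots+y_h)|\ \ge\ \gamma\max\{x_1,\dots,x_h,y_1,\dots,y_h\}^{\alpha}\tag{1}$$

whenever $x_i,y_i\in S$ and $\max_i x_i\ne\max_i y_i$. When $\gamma=1$ it is called *$\alpha$-strong*. The $0$-strong sets are the ordinary $B_h$ sets, which for $h=2$ are the Sidon sets. Write $S(n)=|S\cap[1,n]|$ and

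$$c=c(\alpha,h)=\sqrt{(h-1+\alpha/2)^2+1-\alpha}-(h-1+\alpha/2).$$

### Previous results

For $\alpha=0$, the greedy algorithm gives $S(n)\gg n^{1/(2h-1)}$. Ruzsa [8] found a Sidon set with exponent $c(0,2)=\sqrt2-1$ (see also [6]). The exponent $c(0,h)$ was obtained by Cilleruelo and Tesoro [2] for $h=3,4$, and by Cilleruelo [1] for all $h$. See [9, 10] for recent accounts.

Kohayakawa, Lee, Moreira and Rödl introduced strong Sidon sets. In [5] they obtained the exponent $(1-\alpha)/3$, and also $(\sqrt2-1)/(1+32\sqrt\alpha)$ for $\alpha\le10^{-4}$. Fabian, Rué and Spiegel [3, Theorems 1.1 and 1.2] then proved that for all $h$ and $\alpha$ there is an $\alpha$-strong $B_h$ set with $S(n)\ge n^{c+o(1)}$. We know of no other proof of their theorem. We prove it in the following form.

**Theorem 1.** *For all $h\ge2$, $0\le\alpha<1$ and $\gamma\ge1$ there is an $(\alpha,\gamma)$-strong $B_h$ set $S$ such that, as $n\to\infty$,*

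$$S(n)\ \ge\ n^{c}\exp\big(-O(\sqrt{\log n}\,\log\log n)\big).$$

General $\gamma$ is also treated in [3, Theorem 2.1]. The exponent there is misprinted in the arXiv version, and the proof uses $c$.

### What is new

The construction is a version of Cilleruelo's [1]. Its digits are discrete logarithms modulo random primes, arranged so that a digit sum reveals the number of summands. Indexing by primes and deleting offenders go back to Ruzsa [8]. Ignoring the low digits when $\alpha>0$ comes from [3].

What is new is the analysis. The proof in [3], following [1], sorts and matches the lengths of all summands and derives a chain of congruences in a four-part structure proposition. It then estimates a triple sum over length profiles, tuples of primes and tuples of moduli, using the maximal order of the divisor function. We replace all of this by two observations, stated here roughly for elements of size $n$.

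* **A violation of (1) is a pair of small integers.** Multiply together the primes on each side to get $u$ and $v$. A single self-bounding inequality gives $u,v\le n^{(1-\alpha+c)/2}$. We then count all pairs of integers of this size, so no profiles or tuples are needed.
* **Each digit is an independent test.** An integer $D\neq0$ has at most $\log_2|D|$ prime factors, so a random prime rarely divides it. This is the familiar fingerprinting argument [4]. Applied digit by digit, it shows that a given pair is a violation with probability at most about $n^{\alpha-1}$. No divisor bound is needed.

So we expect at most about $n^{1-\alpha+c}\cdot n^{\alpha-1}=n^c$ violations, which is as many as we can afford to delete. Avoiding the divisor bound also improves the error term: the construction in [3] loses a factor $\exp(\Theta(\log n/\sqrt{\log\log n}))$.

Section 2 is the entire proof of Theorem 1. Sections 3 and 4 are supplements. Section 3 recovers the application to random sets in [3]. Section 4 uses the digit-by-digit analysis to prove the following result, which appears to be new.

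**Theorem 2.** *For each $0\le\alpha<1$ there is $\eta>0$ such that, for all $h\ge2$ and $\gamma\ge1$, some $(\alpha,\gamma)$-strong $B_h$ set satisfies $S(n)\ge n^{(1-\alpha+\eta)/(2h)-o(1)}$. For $\alpha=0$ one can take $\eta=1/200$.*

Since $c(\alpha,h)<(1-\alpha)/(2h-2)$, this improves on [3] for all large $h$, and on [1] for $h\ge201$.

## 2. Proof of Theorem 1

Implied constants may depend on $h,\alpha,\gamma$. Prime factors are counted with multiplicity, and $\Omega(u)$ is the number of prime factors of $u$. We use Chebyshev's estimate in the following form (see, for example, [7]): there is a constant $0<\kappa\le1$ such that

$$\#\{p\text{ prime}: x/2<p\le x\}\ \ge\ \kappa x/\log_2x\qquad(x\ge2).\tag{2}$$

The number $c$ is the positive root of $c^2+(2h-2+\alpha)c=1-\alpha$. Hence $c<(1-\alpha)/(2h-2)\le1/h$, and

$$\frac{2c(h-1+\alpha)}{1-c}=1-\alpha+c.\tag{3}$$

### The construction

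Put

$$H=h(h+1),\qquad W_j=2^{j^2}H^j\quad(j\ge0),\qquad N_k=2^{ck^2}k^{-4k}\quad(k\ge1).$$

The $W_j$ are our place values. As $W_{j+1}=2H4^jW_j$, any integers $e_j$ with $|e_j|<H4^j$ satisfy $|e_j|W_j\le(W_{j+1}-W_j)/2$. By telescoping,

$$\sum_{1\le j<i}|e_j|W_j<W_i/2.\tag{4}$$

Independently for each $j\ge1$, choose a uniformly random prime $q_j\in(2^{2j-1},2^{2j}]$. Call these primes the *moduli*, and note that $q_{j+1}>2q_j$. For a prime $p\ne q_j$, let $\operatorname{ind}_j(p)\in[0,q_j-2]$ be its discrete logarithm to the least primitive root modulo $q_j$.

The *level* of a prime $p$ is the least $k$ with $p\le N_k$. If $p$ has level $k$ and is not a modulus, define

$$a(p)=\sum_{j=1}^k d_j(p)W_j,\qquad\text{where}\quad d_j(p)=1+(h+1)\operatorname{ind}_j(p).$$

Then $0<d_j(p)<(h+1)4^j$, so $0<a(p)<W_{k+1}$ by (4). Extend $a$ to products by $a(p_1\cdots p_t)=a(p_1)+\dots+a(p_t)$.

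A *$k$-pair* is a pair $(u,v)$ of coprime positive integers such that $1\le\Omega(u)=\Omega(v)\le h$ and the largest prime factor of $uv$ has level $k$. It is *bad* if no modulus divides $uv$ and

$$|a(u)-a(v)|<\gamma W_{k+1}^{\alpha}.$$

From the set of primes, delete the moduli, and delete the largest prime factor of $uv$ for every bad pair $(u,v)$. Let

$$S=\{a(p):p\text{ a surviving prime}\}.$$

Two distinct survivors do not form a bad pair, so $a$ is injective on the survivors.

The set $S$ satisfies (1). Indeed, cancel the terms common to the two sums. The largest term remains, since it occurs on one side only. The remaining sums are $a(u)$ and $a(v)$ for some $k$-pair $(u,v)$, which is not bad because all its prime factors survived. All remaining terms are less than $W_{k+1}$, so (1) follows.

It remains to bound the number $B_k$ of bad $k$-pairs.

### Step 1. The high digits of a bad pair agree

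Fix $k$, and let $\ell\ge0$ be the largest integer with $W_\ell\le2\gamma W_{k+1}^\alpha$. Then

$$\ell^2\le\alpha k^2+O(k).\tag{5}$$

For a $k$-pair $(u,v)$, let $u_j$ be the product of the prime factors of $u$ of level at least $j$, and define $v_j$ likewise. Neither $\ell$ nor these integers depend on the random choices.

We claim that if $(u,v)$ is bad, then

$$\Omega(u_j)=\Omega(v_j)\quad\text{and}\quad q_j\mid u_j-v_j\qquad\text{for all }j>\ell.\tag{6}$$

We have $a(u)-a(v)=\sum_j e_jW_j$, where $e_j$ is the sum of $d_j$ over the prime factors of $u_j$ minus the same sum for $v_j$. Thus $|e_j|<H4^j$. If $i$ is the largest index with $e_i\ne0$, then $|a(u)-a(v)|>W_i/2$ by (4), and so $i\le\ell$.

Hence $e_j=0$ for $j>\ell$. Reducing this equation modulo $h+1$ gives $\Omega(u_j)=\Omega(v_j)$, as both numbers lie in $[0,h]$. The two sums of discrete logarithms are then equal too, so $u_j\equiv v_j\pmod{q_j}$. This proves (6).

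### Step 2. Bad pairs are small

Let $(u,v)$ be a bad $k$-pair and put $M=\max(u,v)$. Let $m_0$ be the lowest level of a prime factor of $uv$, and put $m=\max(\ell,m_0)$.

One of $u,v$ has a prime factor of level at most $m$. Therefore both do, because $\Omega(u)=\Omega(v)$ and, by (6), $\Omega(u_{m+1})=\Omega(v_{m+1})$. Such a factor is at most $2^{cm^2}$, and the other factors are at most $N_k$. So

$$M\le N_k^{h-1}\,2^{cm^2}.$$

For $\ell<j\le m$ we have $u_j=u$ and $v_j=v$. By (6), the product $q_{\ell+1}\cdots q_m$, which may be empty, divides $u-v\ne0$. So

$$2^{m^2-\ell^2}\le M.$$

Together these give $M\le N_k^{h-1}(2^{\ell^2}M)^c$. By (5),

$$M^{1-c}\le N_k^{h-1}2^{c\ell^2}\le2^{c(h-1+\alpha)k^2+O(k)}\,k^{-4k}.$$

Raising this to the power $2/(1-c)$ and using (3), we obtain

$$M^2\le2^{(1-\alpha+c)k^2+O(k)}\,k^{-8k}.\tag{7}$$

This bound does not depend on the moduli. So all bad $k$-pairs lie in a fixed set of $k$-pairs whose size is at most the right side of (7).

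### Step 3. A given pair is rarely bad

Let $j\le k$. An integer $D$ with $0<|D|\le2^{k^2}$ has at most $k^2$ prime factors. By (2) there are at least $\kappa2^{2j-1}/k$ choices for $q_j$. Thus

$$\mathbb P(q_j\mid D)\le(k^3/\kappa)\,2^{-(2j-1)}.\tag{8}$$

For a fixed $k$-pair this applies to $D=u_j-v_j$. Indeed, $u,v\le N_k^h\le2^{k^2}$, and $D\ne0$ because the largest prime factor of $uv$ divides exactly one of $u_j,v_j$. By (6), independence and (5),

$$\mathbb P\big((u,v)\text{ is bad}\big)\le(k^3/\kappa)^k\,2^{\ell^2-k^2}\le2^{(\alpha-1)k^2+O(k)}\,k^{3k}.\tag{9}$$

(If $\ell\ge k$, the first inequality is trivial.)

### Step 4. Counting the survivors

Multiplying (7) by (9) gives $\mathbb E B_k\le N_k\,2^{O(k)}k^{-k}$. Hence $\sum_k k^3B_k/N_k$ has finite expectation. Fix moduli for which this sum is finite. Then $B_k\le N_k/k^3$ for all large $k$.

Since $N_k/N_{k-1}\to\infty$, for large $k$ every prime in $(N_k/2,N_k]$ has level $k$. By (2) there are at least $\kappa N_k/k^2$ such primes. At most one of them is a modulus, and at most $B_k$ others were deleted. So for large $k$,

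$$S(W_{k+1})\ge\frac{\kappa N_k}{2k^2}=2^{ck^2-O(k\log k)}.$$

Given a large $n$, choose $k$ with $W_{k+1}\le n<W_{k+2}$. Then $\log_2n=k^2+O(k)$, and therefore

$$S(n)\ge n^c\,2^{-O(k\log k)}=n^c\exp\big(-O(\sqrt{\log n}\,\log\log n)\big).\qquad\blacksquare$$

## 3. Supplement: random sets

For $0<\delta\le1$, let $R_\delta$ contain each $m\in\mathbb N$ independently with probability $m^{\delta-1}$. The transfer argument of [5] and [3] recovers [3, Theorem 1.4]. We include it for completeness.

**Corollary 3.** *Almost surely, $R_\delta$ contains a $B_h$ set $T$ with $T(n)\ge n^{c(1-\delta,h)-o(1)}$.*

*Proof.* Take $S$ from Theorem 1 with $\alpha=1-\delta$ and $\gamma=h$. Padding both sums with $\min S$ shows that (1) also holds for sums of $t$ terms, where $1\le t\le h$. By the case $t=1$, the intervals $I_x=[x,x+x^\alpha)$ with $x\in S$ are disjoint.

Each $I_x$ contains at least $x^\alpha$ integers, all less than $2x$. So the intervals meet $R_\delta$ independently, each with probability at least $1-e^{-1/2}>1/3$. Form $T$ by taking one point of $R_\delta$ from each interval that it meets. By the strong law of large numbers for independent bounded variables, almost surely $T(n)\ge S(n/2)/3$ for all large $n$.

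Suppose two different multisets of $h$ elements of $T$ have the same sum. Cancel common terms, and replace each remaining term by the left endpoint of its interval. If $z$ is the largest of these endpoints, each sum decreases by an amount in $[0,hz^\alpha)$. The new sums have different largest terms and differ by less than $hz^\alpha$, contradicting (1). $\blacksquare$

## 4. Supplement: proof of Theorem 2

The idea is to give each element a block of zero digits. Where the large summands all have zeros, the smaller summands must cancel among themselves.

Choose $\rho,\sigma\in(0,1)$ and $\eta>0$ with

$$\alpha<\rho^2\sigma,\qquad\frac{1-\alpha+\eta}{2}<\rho^2-\sigma,\qquad\eta<\sigma(1-\rho)^2.\tag{10}$$

For instance, take $\sigma=\alpha+(1-\alpha)/4$, then $\rho$ close to $1$, then $\eta$ small. For $\alpha=0$, the values $\rho=0.8$, $\sigma=0.135$, $\eta=0.005$ also work. By the last inequality in (10), we can fix $\tau$ with

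$$\frac{\eta\rho}{1-\rho}<\tau<\sigma\rho(1-\rho).\tag{11}$$

In this section $c$ denotes $(1-\alpha+\eta)/(2h)$. By (10), we still have $c<1/h$.

**The modified construction.** Say that a prime of level $i$ *uses* position $j$ if $1\le j\le i$ and $j^2\notin(\rho^2\sigma i^2,\sigma i^2]$. Repeat the construction of Section 2, but let $a(p)$ be the sum of $d_j(p)W_j$ over the positions that $p$ uses. Let $u_j$ be the product of the prime factors of $u$ that use $j$.

The verification of (1) and the proofs of (5), (6) and (8) are unchanged. By coprimality, $u_j\ne v_j$ whenever some prime factor of $uv$ uses $j$. We show that almost surely $B_k=0$ for all large $k$. The count of survivors in Step 4 then proves the theorem.

Let $k$ be large, and put $K=2^{k^2}$ and $J(s,t)=\{j\in\mathbb N:sk^2<j^2\le tk^2\}$. For fixed $0\le s<t\le1$,

$$\prod_{j\in J(s,t)}2^{2j-1}=K^{t-s+o(1)}.$$

By (5) and (10), every $j\in J(\rho^2\sigma,1)$ exceeds $\ell$. Call a prime *high* if its level is in $J(\rho,1)$, and *middle* if its level is in $J(\sigma,\rho^2)$. The definitions give three facts.

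* (a) A prime of level $k$ uses every position $j\le k$ outside $J(\rho^2\sigma,\sigma)$.
* (b) A middle prime uses every position in $J(\rho^2\sigma,\sigma)$.
* (c) A high prime uses no position in $J(\rho^2\sigma,\rho\sigma)$.

**Every bad $k$-pair has a middle prime factor.** Suppose not. For each $j\in J(\sigma,\rho^2)$, the factors that use $j$ are then exactly those of level greater than $\rho k$. So $u_j-v_j$ is the same nonzero integer for all these $j$. By (6), its absolute value is at least $K^{\rho^2-\sigma-o(1)}$. It is also at most $K^{ch}$, contradicting (10).

So we need only consider $k$-pairs with a middle prime factor. Let $u'$ and $v'$ be obtained from $u$ and $v$ by removing the high prime factors.

**Pairs with $u'v'\le K^\tau$.** For $j\in J(\rho^2\sigma,\rho\sigma)$, the integer $u_j-v_j$ is nonzero by (b), and depends only on $(u',v')$ by (c). There are at most $Y(1+\log Y)$ pairs of positive integers with product at most $Y$. Apply (6), (8) and a union bound over $(u',v')$. The probability that some pair of this kind is bad is at most

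$$K^{\tau-\sigma\rho(1-\rho)+o(1)}.$$

**Pairs with $u'v'>K^\tau$.** Put $r=\Omega(u'v')$. Each prime factor of $u'v'$ is at most $K^{c\rho}$, so $K^{cr}\ge(u'v')^{1/\rho}$. Hence

$$uv\le K^{c(2h-r)}u'v'\le K^{2ch}(u'v')^{1-1/\rho}\le K^{1-\alpha+\eta-\tau(1-\rho)/\rho}.$$

By (a) and (b), $u_j\ne v_j$ for all $j\le k$, so (9) holds. By a union bound over $(u,v)$, the probability that some pair of this kind is bad is at most

$$K^{\eta-\tau(1-\rho)/\rho+o(1)}.$$

By (11), both exponents tend to negative constants, so both bounds are summable in $k$. By the Borel–Cantelli lemma, almost surely $B_k=0$ for all large $k$. $\blacksquare$
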